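# Sympathetic Cooling of a Boson-Fermion Mixture Below the Hole-Heating Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the sympathetic cooling of spin-polarized fermions by a Bose-Einstein condensate that also causes their loss. Hole heating has been found to limit $T/T_F$ to about $0.66\,r^{0.44}$, with $r$ the ratio of the loss rate to the elastic collision rate. We propose to drain the Fermi sea from its bottom into a boson-free well while the remaining gas is compressed. For equal masses and small $r$, we prove from the quantum Boltzmann equation that this gives $T/T_F\le0.343\,r^{3/4}L^{-1/4}$, where $L$ atoms are lost per atom kept. We also prove that no combination of trap shaping and evaporation at the same $r$ and $L$ goes below $0.300\,r^{3/4}L^{-1/4}$. A mass difference restores a square-root law, with a prefactor that is small for isotopic mixtures.

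## I. Introduction

Sympathetic cooling with bosons first brought atomic Fermi gases to about $0.2\,T_F$ [1,2], later to $0.05\,T_F$ [3], and recently to $0.024\,T_F$ [4]. Weakly paired phases call for still lower temperatures. In this paper we determine how far the method can go when the coolant itself causes the loss of fermions, and we construct a process that reaches this limit to within a small factor.

Wouters, Tempere and Devreese [5] reproduced the early value of $0.2\,T_F$ with a three-fluid model. They found that evaporating first the bosons and then the fermions gives $0.06\,T_F$, and that collisions of one fermion with two bosons raise this value. Carr and Castin [6] showed that the small heat capacity of a condensate is not a fundamental obstacle. Loss is more serious, because each lost atom leaves a hole in the Fermi sea [7]. Carr, Bourdel and Castin [8] solved the quantum Boltzmann equation numerically for an ideal coolant at zero temperature. For $^6$Li and $^7$Li they obtained

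$$
(k_BT/\mu)_{\min}=0.659\,(\gamma_{\rm loss}/\gamma_{\rm coll})^{0.436}+5.6\times10^{-4},\tag{1}
$$

with $\mu\simeq k_BT_F$, for loss ratios between about $3\times10^{-5}$ and $3\times10^{-2}$. A thermal ansatz gives the exponent $1/3$ [8,9]. Adjusting the trap frequencies [10] or adding a dilute halo [11] reduces the heating.

Our process rests on a kinematic fact. A fermion can be stopped in one collision with a boson of equal mass, so holes at the bottom of the Fermi sea are refilled especially fast. The corresponding divergence of the collision integral was noted in Ref. [8], and stopping in a single event also underlies superthermal neutron sources [12]. We pass every orbital through the bottom of the sea and then shield it from the bosons in a narrow well. Such wells are an established means of increasing degeneracy in thermal equilibrium [13–15]. Their use out of equilibrium, the exponent $3/4$ and the proof of its optimality are, to our knowledge, new.

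The model is presented in Sec. II and the cooling process in Sec. III. In Sec. IV we derive the temperature that is reached and a lower bound for all competing processes. All results are analytical.

## II. Kinetic model

We distinguish the condensate, the fermions immersed in it, and the fermions stored outside it. As in Ref. [8], the condensate is ideal, at zero temperature and of fixed density $\rho_b$, and every boson knocked out of it is evaporated at once. The fermions are treated semiclassically and do not collide with each other. Inside the condensate they are lost at the rate

$$
\gamma_{\rm loss}=K_2\rho_b+K_{3BF}\rho_b^2 .
$$

The second term is the three-body process of Ref. [5]. There is no loss outside the condensate.

Compressing the fermions raises their collision rate, so processes must be compared at a given density. We require that the fermion density *inside the condensate* never exceed a value $\rho_*$. The kinetic energy $\varepsilon$ is measured in units of the Fermi energy at this density. With $v_*$ the corresponding Fermi velocity and $\sigma$ the elastic cross section, we define

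$$
\gamma_{\rm coll}=\rho_b\sigma v_*,\qquad
\beta=\frac{|m_b-m_f|}{m_b+m_f},\qquad
r=(1-\beta^2)\frac{\gamma_{\rm loss}}{\gamma_{\rm coll}} .\tag{2}
$$

The unit of time is $(1-\beta^2)/\gamma_{\rm coll}$.

A fermion of energy $\varepsilon$ collides at the bare rate $\gamma_{\rm coll}\sqrt\varepsilon$. Its final energy is uniformly distributed between $\beta^2\varepsilon$ and $\varepsilon$. Let $n(\varepsilon)$ be the occupation, taken isotropic in momentum, and let $h=1-n$ be the hole fraction. With Pauli blocking, an orbital in the condensate obeys

$$
\frac{dh}{dt}=r(1-h)+\frac{(1-h)B-hA}{\sqrt\varepsilon},\tag{3}
$$

$$
A(\varepsilon)=\int_\varepsilon^{\varepsilon/\beta^2}n(\varepsilon')\,d\varepsilon',\qquad
B(\varepsilon)=\int_{\beta^2\varepsilon}^{\varepsilon}h(\varepsilon')\,d\varepsilon' .
$$

This is Eq. (33) of Ref. [8], written in terms of energy. The estimates below apply to any solution with $0\le h\le1$.

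The final gas of $N$ atoms is placed in a box, where its Fermi energy is $E_F=k_BT_F$. As in Refs. [5,8], its temperature is that of the equilibrium gas with the same $N$ and the same energy $E$. At low temperature,

$$
E-E_{\rm gs}=\frac{\pi^2}{4}NE_F\,(T/T_F)^2,\tag{4}
$$

where $E_{\rm gs}$ is the ground-state energy. Let $H(\xi)$ be the number of holes below the energy $\xi$ in this box. Then

$$
\int_0^{E_F}H\,d\xi\;\le\;E-E_{\rm gs}\;\le\;\int_0^{\xi_c}H\,d\xi ,\tag{5}
$$

where the right inequality requires all orbitals above $\xi_c$ to be empty.

To see this, note that $E-\xi_cN$ exceeds its minimum over all states by $\int_0^{\xi_c}H\,d\xi$, plus a nonnegative contribution from the atoms above $\xi_c$. The $N$-atom ground state never lies below this minimum, and it attains the minimum for $\xi_c=E_F$.

## III. Sympathetic cooling

The condensate fills a box of volume $V$, and fermions that reach $\varepsilon=1$ are removed. The density limit is then automatically respected. The box has $\mathcal N=\rho_*V$ orbitals, which we label by $q=\varepsilon^{3/2}\in[0,1]$.

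We start from $N_0$ fermions with any isotropic distribution of bounded energy. After an adiabatic expansion they all have $\varepsilon<1$, and they fill a fraction $f_0>0$ of the orbitals.

Two controls are used:

- The box is *compressed* at the rate $s=-\dot V/V$. Surplus bosons are removed to keep $\rho_b$ fixed.
- The box is *drained*. A narrow well, which the bosons cannot enter, is deepened so that it captures $j\mathcal N$ orbitals per unit time from $\varepsilon=0$. These orbitals keep their occupation and their order.

We neglect the volume of the well and make the usual ergodic approximation [16] in the box. The number of orbitals below a given one is $\mathcal Nq$, and it decreases at the rate $j\mathcal N$. Each orbital therefore moves according to

$$
\dot q=sq-j ,\tag{6}
$$

and the derivative in Eq. (3) is taken along this motion. For $s>j$, orbitals leave at both ends of the interval, so no boundary conditions are needed.

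The process has two stages. With $w=r^{1/4}$ and a chosen constant $L>0$, they are

$$
\begin{aligned}
&\text{first stage:} && j=0, && s=w^3,\\
&\text{second stage:} && j=r/L,\quad && s=(j+r)/(1-4w).
\end{aligned}\tag{7}
$$

The first stage ends when the box is nearly full, as specified below. In the second stage, the orbitals captured during the first unit of time are discarded. That stage ends when the volume has shrunk by a factor $w$. The contents of the well are then transferred adiabatically to the final box.

The analysis uses one identity. For a nonincreasing weight $F\ge0$, put $\langle F\rangle=\int_0^1Fh\,dq$. Multiplying Eq. (3) by $F$, using Eq. (6) and integrating by parts gives

$$
\begin{aligned}
\frac{d\langle F\rangle}{dt}={}&s\langle F\rangle-jF(0)h(0)-(s-j)F(1)h(1)\\
&+\int_0^1(sq-j)\frac{dF}{dq}\,h\,dq+r\int_0^1Fn\,dq-C[F].
\end{aligned}\tag{8}
$$

The collision term is

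$$
C[F]=\frac32\iint_{\beta^2\varepsilon'<\varepsilon<\varepsilon'<1}
[F(\varepsilon)-F(\varepsilon')]\,h(\varepsilon)\,n(\varepsilon')\,d\varepsilon\,d\varepsilon' .\tag{9}
$$

Its integrand is nonnegative, since collisions only move holes upward. We may therefore bound it from below by restricting the domain of integration.

## IV. Results and discussion

In Secs. IV A and IV B the limit $r\to0$ is taken with $L$ and $f_0$ fixed and with $\beta^2/r$ bounded. This includes equal masses.

### A. Evaporating the bosonic atoms

We first establish a baseline. Suppose that the fermions stay in a fixed box filled by the condensate, with initial density $\rho_*$ and $h\ge r$ in every orbital. A thermal gas at fixed temperature meets the last condition when $r$ is small.

The density limit implies $A\le1$, because $\int n\,d\varepsilon$ is largest when the lowest orbitals are filled. Equation (3) then keeps $h\ge r\sqrt\varepsilon/(1+r)$ for $\varepsilon\le1$. Removing fermions can only increase $h$. The final Fermi energy is $(N/N_0)^{2/3}$, so Eqs. (4) and (5) give

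$$
T/T_F\ge[1-o(1)]\,\frac{1}{\pi}\,(N/N_0)^{1/6}\,r^{1/2}.\tag{10}
$$

At a fixed yield, no schedule of boson and fermion evaporation in this box improves on a square-root law.

Evaporating bosons during a slow compression does, however, fill the box with little spilling. To show this, take

$$
W(q)=\min\{1,(1-q)/w\},\qquad Z=\langle W\rangle .
$$

The total hole fraction $\langle1\rangle$ lies between $Z$ and $Z+w/2$. Let $m$ be the mean occupation of the top layer $1-w<q<1$. Put $u=s(1-w)-j$, which is positive in both stages. The term containing $dW/dq$ in Eq. (8) is at most $-u(1-m)$.

Suppose that $Z\ge2w$. For small $r$ we have $\beta^3\le w/2$, so

$$
\int_{\beta^3}^{1-w}h\,dq\ge Z-\frac w2-\beta^3\ge w .
$$

These holes can be filled from the whole top layer. In that layer, $\int(1-W)n\,dq\ge wm^2/2$, with equality when the atoms occupy its lowest part. Since $d\varepsilon\ge\frac23dq$, Eq. (9) gives $C[W]\ge w^2m^2/3$. Finally, $um-w^2m^2/3\le3u^2/4w^2\le s^2/w^2$. Hence

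$$
\dot Z\le j+r-s(1-w-Z)+s^2/w^2\qquad\text{whenever }Z\ge2w .\tag{11}
$$

In the first stage this reads $\dot Z\le-s(1-3w-Z)$. The product $\mathcal N(1-3w-Z)$ therefore cannot decrease, while $\mathcal N$ falls exponentially. Initially $Z\le1-f_0$, so $Z$ reaches $2w$ in a finite time. We end the first stage there, or skip it if $Z\le 2w$ from the start. The number of orbitals in the box is then

$$
\mathcal N_1\ge N_0\,(1-3w/f_0).\tag{12}
$$

### B. An improved cooling process: draining the Fermi sea

Define

$$
\delta=\frac{2j}{3}=\frac{2r}{3L},\qquad x=\frac{\beta^2}{\delta},\qquad
g(z)=\int_0^\infty\sqrt{z+y}\;e^{-y}\,dy .\tag{13}
$$

Our first result is the following.

*The process (7) delivers $N\ge[1-o(1)]N_0/(1+L)$ fermions. The mean hole fraction of the stored orbitals is at most $[1+o(1)]h_s$, and*

$$
\left(\frac{T}{T_F}\right)^2\le[1+o(1)]\,\frac{8h_s}{5\pi^2},\qquad
h_s=r\sqrt\delta\,\Big[g(x)+\tfrac23x^{3/2}\Big].\tag{14}
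$$

*For equal masses, $g(0)=\sqrt\pi/2$ gives*

$$
h_s=\sqrt{\pi/6}\;r^{3/2}L^{-1/2},\qquad T/T_F\le0.343\,r^{3/4}L^{-1/4}\tag{15}
$$

*for sufficiently small $r$.*

The scale $\delta$ has a simple meaning. An orbital is refilled for the last time at $\varepsilon\sim\delta\sim r$, where the balance between loss and refilling gives $h\sim r\sqrt\varepsilon$. The proof takes four steps.

**1. The box stays nearly full.** In the second stage $s=O(w^4)$, and Eq. (11) becomes

$$
\dot Z\le s\,(Z-3w+s/w^2).
$$

The right side is negative for $2w\le Z\le5w/2$, so $Z\le2w$ throughout the stage. At fixed $\langle1\rangle$, the integral $\int h\,d\varepsilon$ is largest when the holes occupy the lowest orbitals. Therefore

$$
D\equiv\int_0^1h\,d\varepsilon\le\langle1\rangle^{2/3}\le(5w/2)^{2/3}=O(r^{1/6}).\tag{16}
$$

**2. Few holes reach the well.** Put $\eta=r^{1/7}$ and $d=\delta/(1-\eta)$. For small $r$ we have $w+D+d\le\eta$. We choose the weight

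$$
p(\varepsilon)=\min\{1,\;e^{-(\varepsilon-\beta^2)/d}\},\qquad P=\langle p\rangle .
$$

A hole with $\beta^2<\varepsilon<w$ can be filled from every $\varepsilon'\in(\varepsilon,1)$. For such a hole,

$$
\int_\varepsilon^1[p(\varepsilon)-p(\varepsilon')]\,n(\varepsilon')\,d\varepsilon'
\ge p(\varepsilon)\,(1-\varepsilon-D-d)\ge(1-\eta)\,p(\varepsilon).
$$

It follows that

$$
C[p]\ge\frac32(1-\eta)\int_{\beta^2}^wph\,d\varepsilon=\frac jd\int_{\beta^2}^wph\,d\varepsilon .
$$

The term containing $dp/dq$ in Eq. (8) is at most $(j/d)\int_{\beta^2}^1ph\,d\varepsilon$. It exceeds $C[p]$ by at most $j\,p(\varepsilon=w)$. Using $\dot{\mathcal N}=-s\mathcal N$, we obtain

$$
\frac{d}{dt}(\mathcal NP)\le j\mathcal N\,\big[-h(0,t)+LI+p(\varepsilon=w)\big],\tag{17}
$$

where

$$
I=\int_0^1p\,dq\le\beta^3+\tfrac32\,d^{3/2}g(x).
$$

Here we used that $g$ is increasing and $\beta^2/d\le x$. Equation (13) gives $LI\le[1+O(\eta)]h_s$. The term $p(\varepsilon=w)$ is smaller than any power of $r$.

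**3. The initial holes are forgotten.** Let the second stage begin at $t=0$, and consider an orbital with $q\le j$ at $t=1$. By Eq. (6), for $0\le t\le1$ it has $q\le2j$ and $\dot q\le-j/2$. In particular $\varepsilon=O(r^{2/3})$. Since $B\le\varepsilon$,

$$
dh/dt\le r+\sqrt\varepsilon-hA/\sqrt\varepsilon .
$$

The orbital has $\varepsilon>\beta^2$ except during a final interval of length at most $2\beta^3/j=O(r^{1/2})$. Before that interval, $A\ge1-\varepsilon-D\ge1/2$. Thus

$$
dh/dt\le c_1r^{1/3}-c_2r^{-1/3}h
$$

with positive constants $c_1$ and $c_2$, for a time of at least $1/2$. This brings $h$ down to $O(r^{2/3})$. The final interval adds at most $(r+\beta)\,O(r^{1/2})=O(r)$.

For $q>j$, the weight $p$ is smaller than any power of $r$. Since $I=O(r^{3/2})$, we conclude that

$$
P(t=1)=O(r^{13/6})=o(h_s).\tag{18}
$$

**4. Yield and temperature.** By time $t$ the well has retained $M=\int_1^tj\mathcal N\,dt'$ orbitals. They contain $\int_1^tj\mathcal Nh(0,t')\,dt'$ holes. Integrating Eq. (17) and using Eq. (18) bounds this number by

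$$
H\le[1+O(\eta)]\,h_sM+o(h_s)\,\mathcal N_1 .\tag{19}
$$

At the end of the process,

$$
M=M_f=\frac js\,(e^{-s}-w)\,\mathcal N_1=[1-o(1)]\frac{\mathcal N_1}{1+L}.
$$

Together with Eqs. (12) and (19), this proves the statements about the yield and the hole fraction.

In the final box, the orbitals below $\xi$ are the first $M_f(\xi/\xi_c)^{3/2}$ to have been stored. Also $\xi_c=[1+o(1)]E_F$. Equations (5) and (19) give

$$
E-E_{\rm gs}\le[1+o(1)]\,\tfrac25\,h_sNE_F ,
$$

and Eq. (4) turns this into Eq. (14).

### C. The lowest attainable temperature

We now allow any process built from the following operations, in any order or simultaneously:

- collisionless motion in arbitrary time-dependent potentials, with or without ergodic mixing of orbitals;
- removal of arbitrarily selected fermions;
- contact with any number of pieces of condensate at rest, where Eq. (3) holds locally and the fermion density is at most $\rho_*$.

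The duration is unrestricted, and so is the mass ratio. Our second result is the following.

*Suppose that initially $h\ge r$ in every orbital, and that at most $LN$ fermions are lost inelastically. Then any set of $M$ orbitals finally contains a number of holes*

$$
H\ge M\max\left\{\frac{r\beta}{1+r\beta},\;\;
(1-r)\big(1-e^{1-1/\delta_M}\big)\frac{\sqrt\pi}{2}\,r\sqrt{\delta_M}\right\},\qquad
\delta_M=\frac{2rM}{3LN}.\tag{20}
$$

For the first bound, consider a point in the condensate. Put $a=\int_0^\infty n\,d\varepsilon$, and let $\varrho=\frac32\int_0^\infty\sqrt\varepsilon\,n\,d\varepsilon$ be the local density in units of $\rho_*$. At given $a$, the density is smallest when the lowest orbitals are filled. Hence

$$
a^{3/2}\le\varrho\le1,\qquad\text{and so}\qquad a^3\le\varrho .\tag{21}
$$

For $\beta>0$ we have $A\le\min\{1,\varepsilon/\beta^2\}$, and therefore $A/\sqrt\varepsilon\le1/\beta$. Equation (3) gives $dh/dt\ge r(1-h)-h/\beta$. The other operations cannot lower the minimum of $h$. This proves the first bound.

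For the second bound we use the verification method of optimal control. We construct a quantity that can grow only in proportion to the number of atoms lost. The bound is trivial for $\delta_M\ge1$, so we assume $\delta_M<1$.

Write $g_0=\sqrt\pi/2$. From the definition (13), the derivative $g'=g-\sqrt z$ is positive and decreasing, with $g'(0)=g(0)=g_0$. Jensen's inequality gives $g(z)\le\sqrt{z+1}$. Furthermore,

$$
\int_0^\infty e^{-z}g'(z)\,dz=\Gamma(\tfrac52)-\Gamma(\tfrac32)=\frac{g_0}{2}.\tag{22}
$$

Put $b=(1-r)\,r\sqrt{\delta_M}$. Define a nonincreasing function $\psi$ by $\psi(h)=1$ for $h\le bg_0$ and $\psi(bg(z))=e^{-z}$ for $z\ge0$. For all $h,z\ge0$ it satisfies

$$
\psi(h)\,(h-b\sqrt z)\le b\,e^{-z}g'(z).\tag{23}
$$

Indeed, the left side increases with $h$ up to $bg_0$. For $h=bg(y)$, its derivative with respect to $y$ is $be^{-y}(\sqrt z-\sqrt y)$. The maximum is therefore at $y=z$, where equality holds.

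Let $\Phi(h)=\int_h^r\psi(h')\,dh'$ for $h<r$, and $\Phi(h)=0$ otherwise. This function is nonnegative, nonincreasing and convex. Its sum $\sum\Phi$ over all orbitals vanishes initially. Collisionless motion conserves the sum, by Liouville's theorem. Mixing cannot increase it, by convexity, and removal cannot increase it, by monotonicity.

For an orbital in the condensate with $h<r$, Eq. (3) and $A\le a$ give

$$
\frac{d\Phi}{dt}\le\psi(h)\left[\frac{ah}{\sqrt\varepsilon}-r(1-r)\right]
=\frac{a}{\sqrt\varepsilon}\,\psi(h)\,(h-b\sqrt z),\qquad z=\frac{\varepsilon}{a^2\delta_M}.
$$

Orbitals with $h>r$ do not contribute, and no orbital contributes positively where $a=0$. There are $\frac32\rho_*\sqrt\varepsilon\,d\varepsilon$ orbitals per unit volume. By Eqs. (22) and (23), the growth rate of $\sum\Phi$ per unit volume is at most $\frac34\rho_*a^3\delta_Mbg_0$.

The loss rate per unit volume is $r\rho_*\varrho$, which is at least $r\rho_*a^3$ by Eq. (21). Integrating over space and time gives

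$$
\sum\Phi\le\frac{3\delta_Mbg_0}{4r}\,LN=\tfrac12Mbg_0 .\tag{24}
$$

It remains to bound $\Phi$ from below. Define $z_0$ by $bg(z_0)=r$. Then $g(z)\le\sqrt{z+1}$ implies $z_0\ge1/\delta_M-1$. Since $g'\le g_0$,

$$
\Phi(bg_0)=b\int_0^{z_0}e^{-z}g'\,dz\ge bg_0\left(\tfrac12-e^{-z_0}\right).
$$

Convexity gives $\Phi(h)\ge\Phi(bg_0)+bg_0-h$ for every $h$. Summing over the $M$ orbitals and comparing with Eq. (24) yields $H\ge Mbg_0(1-e^{-z_0})$. This completes the proof of Eq. (20).

For $M=N$, the second bound in Eq. (20) is asymptotically equal to the hole fraction in Eq. (15). *For equal masses, draining therefore attains the smallest possible hole fraction, including the constant $\sqrt{\pi/6}$.*

To bound the temperature, apply Eq. (20) to the $M=N(\xi/E_F)^{3/2}$ lowest orbitals of the final box. The two bounds on $H$ scale as $\xi^{3/2}$ and $\xi^{9/4}$. Equations (4) and (5) then give, at fixed $L$,

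$$
\left(\frac{T}{T_F}\right)^2\ge[1-o(1)]\,\frac{4}{\pi^2}
\max\left\{\frac25\,r\beta,\;\;\frac4{13}\sqrt{\frac\pi6}\;r^{3/2}L^{-1/2}\right\}.\tag{25}
$$

For equal masses and small $r$, this is $T/T_F\ge0.300\,r^{3/4}L^{-1/4}$. The exponent $3/4$ is thus optimal. The ratio of the upper and lower bounds on the temperature tends to $\sqrt{13/10}\approx1.14$.

### D. Isotopic mixtures

For unequal masses, draining too slowly is harmful, because orbitals with $\varepsilon\ll\beta^2$ are poorly refilled. If a loss ratio $L$ is acceptable, we run the process with the ratio $\min\{L,\,2r/3\beta^2\}$, so that $x\le1$. Since $g(1)+\frac23\approx2.05$, Eqs. (14) and (25) then agree within a factor of $1.8$ in temperature. In the regime of Sec. IV B the optimum is therefore of order

$$
T/T_F\sim r^{1/2}\,\big(\beta^2+r/L\big)^{1/4}.\tag{26}
$$

At a fixed nonzero mass difference, Eq. (25) shows that no process improves on the exponent $1/2$ as $r\to0$.

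The table lists the leading terms of Eqs. (14) and (25) for $\gamma_{\rm loss}/\gamma_{\rm coll}=10^{-3}$.

| Mixture | $\beta$ | Yield | $T/T_F$, Eq. (14) | Lower bound, Eq. (25) |
|---|---|---|---|---|
| $^6$Li–$^7$Li | 1/13 | 0.90 | 0.0050 | 0.0035 |
| $^{40}$K–$^{41}$K | 1/81 | 0.50 | 0.0022 | 0.0017 |
| equal masses | 0 | 0.50 | 0.0019 | 0.0017 |

At the same loss ratio, Eq. (1) gives $0.033$. The bound (10) for evaporation in a fixed box is $0.009$ to $0.010$. The table entries are asymptotic estimates and are not guaranteed at this value of $r$, because the relative errors in our proof vanish only as $r^{1/7}$.

The results are subject to three physical restrictions.

- **The loss must be caused by the coolant.** Background collisions also act on the stored atoms, and our process does not repair the resulting holes. The second stage lasts a time of order $\gamma_{\rm loss}^{-1}\ln(1/r)$, and the background loss probability over this time must be small compared with $h_s$.
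- **The coolant is ideal**, as in Ref. [8]. Interactions in the condensate suppress the scattering of slow atoms [17] and are not included.
- **Draining must be semiclassical and ergodic.** The shell $\varepsilon<\delta$ must contain many orbitals. They must mix within the time, of order $\sqrt\delta/\gamma_{\rm coll}$, that they spend in it.

## V. Conclusions

We have shown that the known hole-heating limit of sympathetic cooling can be passed when the loss is induced by the bosons. The Fermi sea is drained from its bottom, where holes are refilled fastest, into a well without bosons. For equal masses this gives $T/T_F\propto r^{3/4}$ at a fixed yield, compared with $r^{0.44}$ for conventional sympathetic cooling and at best $r^{1/2}$ for sequential evaporation in a fixed box. Within the model, the exponent and the leading hole fraction are optimal over all trap shapes and evaporation schedules. The gain is ultimately limited by the mass difference, which favors mixtures of neighboring isotopes.
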